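\documentclass[11pt,english]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Ten}{\mathrm{T}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Smz}{\mathscr{S}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\labelenumi}{\textit{\roman{enumi}.)}}

\title{Convergence of the Gutt Star Product\\
  from the Commutation Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
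  Esposito, Stapor and Waldmann showed that the Gutt star product of an
  asymptotic estimate Lie algebra is continuous in the
  $\Sym_R$-topology for $R \ge 1$, is entire in the deformation
  parameter, and yields a locally convex Hopf algebra in a functorial
  way. We give a short proof of this theorem and of its refinement for
  nilpotent Lie algebras. It needs neither the
  Baker-Campbell-Hausdorff series nor Bernoulli numbers, nor any
  explicit formula for the product. The main estimate is a single
  induction, in which a tensor is symmetrized one slot at a time using
  only the relation $\xi\eta - \eta\xi = [\xi,\eta]$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A star product in the sense of \cite{BFFLS} is a formal power series,
and it is a separate problem to find algebras on which it converges.
The approach of \cite{Waldmann} is to start with polynomials, to find a
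locally convex topology for which the product is continuous, and then
to complete. For linear Poisson structures the product in question is
that of Gutt \cite{Gutt}: the multiplication of the universal
enveloping algebra $\U(\g)$, transported to the symmetric algebra
$\Sym^\bullet(\g)$. This case was settled by Esposito, Stapor and
Waldmann \cite{ESW}. See also the thesis \cite{Stapor}, the survey
\cite{Survey}, and the application to cotangent bundles of Lie groups
in \cite{HRW}.

Throughout, $\g$ is a Hausdorff locally convex Lie algebra over
$\K = \mathbb{R}$ or $\mathbb{C}$ with jointly continuous bracket. A
\emph{word} in $\xi_1,\ldots,\xi_n \in \g$ is an iterated bracket of
these $n \ge 1$ letters, each used once, with the brackets placed
arbitrarily. The hypothesis of \cite{ESW} is the following.

\begin{definition}[AE-Lie algebra]
  \label{def:AE}
  We call $\g$ an asymptotic estimate Lie algebra, or AE-Lie algebra,
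  if for each continuous seminorm $p$ there is a continuous seminorm
  $q$ such that $p(w) \le q(\xi_1)\cdots q(\xi_n)$ for all $n$, all
  $\xi_1,\ldots,\xi_n \in \g$ and all words $w$ in these letters.
\end{definition}

We reprove both main theorems of \cite{ESW}. The topologies and the
product $\star_z = \sum_j z^j C_j$ are recalled in
Section~\ref{sec:prelim}.

\begin{maintheorem}
  \label{thm:I}
  For an AE-Lie algebra $\g$ and $R \ge 1$ the following holds.
  \begin{enumerate}
  \item For each $z \in \K$, the product $\star_z$ is continuous on
    $\Sym_R^\bullet(\g)$.
  \item With $\star_z$ and the undeformed coproduct, antipode and
    counit, the completion $\widehat{\Sym}_R^\bullet(\g)$ is a locally
    convex Hopf algebra.
  \item For all $x,y \in \widehat{\Sym}_R^\bullet(\g)$, the series
    $\sum_j z^j C_j(x,y)$ converges to $x \star_z y$, absolutely and
    locally uniformly in $z \in \K$.
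  \item Continuous homomorphisms of AE-Lie algebras induce continuous
    homomorphisms of these Hopf algebras, in a functorial way.
  \end{enumerate}
\end{maintheorem}

\begin{maintheorem}
  \label{thm:II}
  For nilpotent $\g$, the four assertions of Main Theorem~\ref{thm:I}
  hold for every $R \ge 1$ and also for the projective limit
  $\Sym_{1^-}^\bullet(\g)$.
\end{maintheorem}

There are two continuity proofs in \cite{ESW}. The first
\cite[Sect.~3.1]{ESW} expresses $C_j$ through the
Baker-Campbell-Hausdorff series and invokes Thompson's bounds on
Goldberg's coefficients. The second \cite[Sect.~3.2]{ESW} assumes
submultiplicative seminorms and iterates a formula for
$\xi^k \star_z \eta$ in terms of Bernoulli numbers. Both depend on
explicit formulas, which are identified with the product of $\U(\g)$ in
\cite[App.~A]{ESW} by means of an identity of Carlitz.

We use no such formula. Modulo the relations of $\U(\g)$, every tensor
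can be made symmetric by exchanging neighbouring factors, and each
exchange produces an error term of lower degree. Symmetrizing a tensor
of degree $n$ all at once takes about $n^2$ exchanges. Repeating this
in each lower degree gives a bound of size $n!^2$, too large for
$R = 1$. Suppose, however, that the tensor is already symmetric in $s$
slots. Then one more slot can be symmetrized with at most $2n$
exchanges, and \emph{the error terms are still symmetric in $s-1$
slots}. Induction on $2n-s$ now gives the bound $9^n n!$. This is
Proposition~\ref{prop:key}, from which continuity, convergence in $z$
and the nilpotent case all follow. Apart from elementary facts on
tensor products and enveloping algebras, the only result we quote is
the Poincar\'e-Birkhoff-Witt theorem.

\begin{remark}[Earlier work]
  \label{rem:earlier}
  Rearranging by commutators is the classical proof of surjectivity in
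  the Poincar\'e-Birkhoff-Witt theorem, see e.g.\ the introduction of
  \cite{Lakos}. Reordering also underlies the estimates for other star
  products in \cite{BS}. The passage from $s$ to $s+1$ symmetric slots
  is the usual factorization of the symmetrizer into sums of
  transpositions, cf.\ \cite{Jucys}. The closest argument we know is
  that of \cite[Sect.~3.2]{ESW}, which also adds one letter at a time
  but computes each step exactly. What we contribute is the induction
  over partially symmetric tensors, which makes that computation
  unnecessary. The degree restriction for nilpotent $\g$ and the
  estimate for the coproduct are ideas of \cite[Sect.~4.1 and
  Sect.~5]{ESW}, and we include their proofs. For $\dim\g < \infty$,
  the corresponding completions of $\U(\g)$ go back to Rashevskii
  \cite{Rashevskii} and Goodman \cite{Goodman}. For these two papers we
  rely on the account in \cite[Sect.~1]{ESW}.
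\end{remark}

Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:continuity} contains the main estimate and derives
continuity, convergence and functoriality from it. Nilpotent Lie
algebras are treated in Section~\ref{sec:nilpotent}, and the Hopf
structure in Section~\ref{sec:Hopf} completes the proofs.
Section~\ref{sec:outlook} records two by-products.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The Topologies}

Permutations of $\{1,\ldots,n\}$ act on $\Ten^n(\g) = \g^{\otimes n}$
by permuting the $n$ tensor slots. The average of all permutations is
the symmetrizer $\Smz_n$, and its image is $\Sym^n(\g)$. By
polarization, $\Sym^n(\g)$ is spanned by the powers
$\xi^n = \xi^{\otimes n}$. We regard $\Sym^\bullet(\g)$ as a graded
subspace of the tensor algebra $\Ten^\bullet(\g)$ and write $\pi_m$ for
the projection onto degree $m$.

For a seminorm $p$ on $\g$, let $p^0$ be the absolute value on $\K$,
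and for $t \in \Ten^n(\g)$ let
\[
  p^n(t) = \inf\Big\{ \sum_\nu p(\xi_{\nu,1})\cdots p(\xi_{\nu,n})
  \;\Big|\;
  t = \sum_\nu \xi_{\nu,1}\otimes\cdots\otimes\xi_{\nu,n} \Big\}.
\]
Thus, if a linear map on $\Ten^n(\g)$ is bounded by
$c\,p(\xi_1)\cdots p(\xi_n)$ on every
$\xi_1\otimes\cdots\otimes\xi_n$, it is bounded by $c\,p^n(t)$ on every
$t$. In particular, permutations preserve $p^n$, and
$p^{k+\ell}(x\otimes y) \le p^k(x)p^\ell(y)$.

Following \cite{Waldmann}, we put
\[
  p_R(t) = \sum_{n=0}^\infty n!^R\, p^n(\pi_n t)
  \qquad (R \ge 0,\ t \in \Ten^\bullet(\g)).
\]
This increases with $p$ and with $R$. Also $(cp)^n = c^n p^n$ for
$c > 0$. As $p$ runs through the continuous seminorms, the $p_R$ define
the locally convex spaces $\Ten_R^\bullet(\g)$ and
$\Sym_R^\bullet(\g)$. Taking all $p_R$ with $0 \le R < 1$ together, one
obtains the projective limit $\Sym_{1^-}^\bullet(\g)$. A hat denotes
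the completion.

\subsection{The Gutt Star Product}

Let $\rho\colon \Ten^\bullet(\g) \to \U(\g)$ be the canonical algebra
homomorphism. The Poincar\'e-Birkhoff-Witt theorem, valid in any
dimension over a field of characteristic zero
\cite[Chap.~I, \S2.7]{Bourbaki}, says that the restriction
$\mathfrak{q}$ of $\rho$ to $\Sym^\bullet(\g)$ is a linear bijection
onto $\U(\g)$. Hence we can define
\[
  \mu = \mathfrak{q}^{-1}\circ\rho\colon
  \Ten^\bullet(\g) \longrightarrow \Sym^\bullet(\g).
\]
This map fixes symmetric tensors, and
$\mu(x\otimes y) = \mathfrak{q}^{-1}(\mathfrak{q}(x)\mathfrak{q}(y))$
for $x,y \in \Sym^\bullet(\g)$. The \emph{Gutt star product} is the
bilinear map given on $x \in \Sym^k(\g)$ and $y \in \Sym^\ell(\g)$ by
\begin{equation}
  \label{eq:Gutt}
  x \star_z y = \sum_{j=0}^{k+\ell} z^j C_j(x,y),
  \qquad
  C_j(x,y) = \pi_{k+\ell-j}\,\mu(x\otimes y),
\end{equation}
with $C_j(x,y) = 0$ for $j > k+\ell$. This is the definition of
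\cite[Sect.~2.2]{ESW}. The term $j = k+\ell$, omitted there, is nonzero
only if $k = \ell = 0$.

On $\Ten^n(\g)$, let $\tau_i$ exchange the slots $i$ and $i+1$, and let
$\beta_i\colon \Ten^n(\g) \to \Ten^{n-1}(\g)$ replace
$\xi_i\otimes\xi_{i+1}$ by $[\xi_i,\xi_{i+1}]$. The defining relations
of $\U(\g)$ give $\mu(t) = \mu(\tau_i t) + \mu(\beta_i t)$. Applying
this $L$ times, we get for $\sigma = \tau_{i_L}\cdots\tau_{i_1}$
\begin{equation}
  \label{eq:exchange}
  \mu(t) = \mu(\sigma t)
  + \sum_{\nu=1}^{L}
  \mu\big(\beta_{i_\nu}\tau_{i_{\nu-1}}\cdots\tau_{i_1} t\big).
\end{equation}

\begin{lemma}
  \label{lem:words}
  Let $t = \xi_1\otimes\cdots\otimes\xi_n$. Then $\mu(t) - \Smz_n t$ is
  a linear combination of tensors $w_1\otimes\cdots\otimes w_m$ with
  $m < n$, where the $w_i$ are words which together use each of the $n$
  letters exactly once.
\end{lemma}
\begin{proof}
  For $n \le 1$ we have $\mu(t) = t = \Smz_n t$. For $n \ge 2$, average
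  \eqref{eq:exchange} over all permutations $\sigma$. This writes
  $\mu(t) - \Smz_n t$ as a linear combination of terms
  $\mu(\beta_i\sigma' t)$ with permutations $\sigma'$. Each
  $\beta_i\sigma' t$ is a tensor product of $n-1$ words which together
  use each letter once, so the claim follows by induction on $n$.
\end{proof}

In particular, $\mu$ does not raise degrees, and $\star_0 = C_0$ is the
symmetric tensor product.

\section{The Continuity of \texorpdfstring{$\star_z$}{the Star Product}}
\label{sec:continuity}

\subsection{Submultiplicative Seminorms}

A seminorm $p$ on $\g$ is \emph{submultiplicative} if
$p([\xi,\eta]) \le p(\xi)p(\eta)$ for all $\xi,\eta \in \g$. In that
case $p^{n-1}(\beta_i t) \le p^n(t)$ for $t \in \Ten^n(\g)$. The
idempotent hull, a standard device in the theory of locally
multiplicatively convex algebras \cite{Michael}, shows that we need no
other seminorms.

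\begin{lemma}
  \label{lem:lmc}
  On an AE-Lie algebra, every continuous seminorm $p$ is dominated by a
  continuous submultiplicative one.
\end{lemma}
\begin{proof}
  Choose $q$ as in Definition~\ref{def:AE}. Let $W$ be the set of all
  words with letters in $\{q \le 1\}$, and let $V$ be its absolutely
  convex hull. Then $\{q \le 1\} \subseteq V \subseteq \{p \le 1\}$, so
  the Minkowski functional $\tilde p$ of $V$ is a seminorm with
  $p \le \tilde p \le q$. The bracket of two elements of $W$ lies in
  $W$. By bilinearity the same holds for $V$, and therefore $\tilde p$
  is submultiplicative.
\end{proof}

\subsection{The Main Estimate}

We call $t \in \Ten^n(\g)$ \emph{symmetric in $s$ slots} if there is a
set $A \subseteq \{1,\ldots,n\}$ with $s$ elements such that $t$ is
fixed by all permutations of $A$. The slots need not be adjacent. Every
tensor is symmetric in $0$ slots.

\begin{proposition}
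  \label{prop:key}
  Let $p$ be a submultiplicative seminorm and let $t \in \Ten^n(\g)$ be
  symmetric in $s$ slots, where $0 \le s \le n$. Then
  \begin{equation}
    \label{eq:key}
    p_1(\mu(t)) \le 3^{2n-s}\, n!\, p^n(t).
  \end{equation}
  In particular, $p_1(\mu(t)) \le 9^n\, n!\, p^n(t)$ for every
  $t \in \Ten^n(\g)$.
\end{proposition}
\begin{proof}
  We use induction on $2n-s \ge 0$. If $s = n$, then $\mu(t) = t$ and
  \eqref{eq:key} is clear. This includes the case $2n-s = 0$. Let now
  $s < n$, let $A$ be a set of $s$ slots in which $t$ is symmetric, and
  pick a slot $b \notin A$. Put
  \[
    t' = \frac{1}{s+1}\Big( t + \sum_{a \in A} (a\,b)\,t \Big).
  \]
  The identity and the transpositions $(a\,b)$ represent the left
  cosets of the permutation group of $A$ in that of $A\cup\{b\}$. So
  $t'$ is the average of $t$ over the latter group. Hence $t'$ is
  symmetric in $s+1$ slots, and $p^n(t') \le p^n(t)$. By induction,
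  \begin{equation}
    \label{eq:mainterm}
    p_1(\mu(t')) \le 3^{2n-s-1}\, n!\, p^n(t).
  \end{equation}
  If $s = 0$, then $t' = t$ and we are done. Assume $s \ge 1$.

  Each $(a\,b)$ is a product of $2|a-b|-1 \le 2n$ adjacent
  transpositions. By \eqref{eq:exchange}, the difference
  $\mu(t) - \mu((a\,b)t)$ is thus a sum of at most $2n$ terms
  $\mu(\beta_i u)$, where each $u$ is a permutation of $t$. Such a $u$
  is symmetric in some set $A'$ of $s$ slots. If both $i$ and $i+1$ lie
  in $A'$, then $\beta_i u = \beta_i\tau_i u = -\beta_i u$, so
  $\beta_i u = 0$. Otherwise $\beta_i$ leaves at least $s-1$ slots of
  $A'$ untouched. In both cases $\beta_i u \in \Ten^{n-1}(\g)$ is
  symmetric in $s-1$ slots, and $p^{n-1}(\beta_i u) \le p^n(t)$. Since
  $2(n-1)-(s-1) = 2n-s-1$, the induction hypothesis gives
  \[
    p_1\big(\mu(t) - \mu((a\,b)t)\big)
    \le 2n\cdot 3^{2n-s-1}\,(n-1)!\, p^n(t)
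    = 2\cdot 3^{2n-s-1}\, n!\, p^n(t).
  \]
  By averaging, the same bound holds for $p_1(\mu(t) - \mu(t'))$.
  Adding \eqref{eq:mainterm} yields \eqref{eq:key}.
\end{proof}

For $R \ge 1$ and $m \le n$ we have $m!^{R} \le n!^{R-1}m!$. As $\mu$
does not raise degrees, we conclude that for submultiplicative $p$ and
all $t \in \Ten^n(\g)$
\begin{equation}
  \label{eq:muR}
  p_R(\mu(t)) \le n!^{R-1}p_1(\mu(t)) \le 9^n\, n!^R\, p^n(t).
\end{equation}

\subsection{Continuity and Dependence on the Parameter}

We allow two exponents in the next lemma so that it also covers the
nilpotent case.

\begin{lemma}
  \label{lem:product}
  Let $p$ be a seminorm, $R,R' \ge 0$ and $K > 0$. Suppose that
  $p_R(\mu(t)) \le K^n n!^{R'}p^n(t)$ for all $n$ and all
  $t \in \Ten^n(\g)$. Then for $r \ge 1$ and
  $x,y \in \Sym^\bullet(\g)$
  \begin{equation}
    \label{eq:product}
    \sum_{j=0}^\infty r^j\, p_R(C_j(x,y))
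    \le (cp)_{R'}(x)\,(cp)_{R'}(y),
    \qquad c = 2^{R'}Kr.
  \end{equation}
\end{lemma}
\begin{proof}
  Let $x \in \Sym^k(\g)$, $y \in \Sym^\ell(\g)$ and $n = k+\ell$. The
  $C_j(x,y)$ with $j \le n$ are the homogeneous components of
  $\mu(x\otimes y)$. So the left hand side is at most
  \[
    r^n p_R(\mu(x\otimes y))
    \le (Kr)^n n!^{R'} p^k(x)p^\ell(y)
    \le c^{k+\ell}\, k!^{R'}\ell!^{R'} p^k(x)p^\ell(y),
  \]
  since $n! \le 2^n k!\,\ell!$. For general $x$ and $y$, sum over their
  homogeneous components.
\end{proof}

\begin{proposition}
  \label{prop:continuity}
  Let $\g$ be an AE-Lie algebra and $R \ge 1$. Then all $C_j$ and all
  $\star_z$ are continuous on $\Sym_R^\bullet(\g)$. Their extensions to
  the completion satisfy $x\star_z y = \sum_j z^j C_j(x,y)$, with
  absolute and locally uniform convergence in $z \in \K$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:lmc}, the $p_R$ with $p$ continuous and
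  submultiplicative define the topology. By \eqref{eq:muR}, they
  satisfy \eqref{eq:product} with $R' = R$ and $K = 9$. Hence every
  $C_j$ is continuous, and so is $\star_z$, as we may take
  $r \ge |z|$. These maps extend to the completion. Every finite
  partial sum in \eqref{eq:product} is continuous in $(x,y)$, so
  \eqref{eq:product} remains true there. It shows that
  $\sum_j z^j C_j(x,y)$ converges absolutely and uniformly for
  $|z| \le r$, and that its sum is a continuous bilinear function of
  $(x,y)$. This function agrees with $\star_z$ on the dense subspace
  $\Sym^\bullet(\g)$, and hence everywhere.
\end{proof}

\subsection{Functoriality}

For a linear map $\phi\colon \g \to \h$, put
$\Phi = \bigoplus_n \phi^{\otimes n}$. It maps $\Sym^\bullet(\g)$ into
$\Sym^\bullet(\h)$, and $\phi \mapsto \Phi$ respects identities and
composition.

\begin{proposition}
  \label{prop:functor}
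  Let $\phi$ be a continuous Lie algebra homomorphism. Then
  $\Phi\colon \Sym_R^\bullet(\g) \to \Sym_R^\bullet(\h)$ is continuous
  for each $R \ge 0$ and for the projective limit $1^-$. It is a unital
  homomorphism for every $\star_z$.
\end{proposition}
\begin{proof}
  For a continuous seminorm $p$ on $\h$ we have
  $p_R(\Phi x) \le (p\circ\phi)_R(x)$, which proves continuity. Let
  $\U(\phi)$ be the induced homomorphism of enveloping algebras. From
  $\rho\circ\Phi = \U(\phi)\circ\rho$ we get
  $\mathfrak{q}\circ\Phi = \U(\phi)\circ\mathfrak{q}$ on symmetric
  tensors, and thus $\mu\circ\Phi = \Phi\circ\mu$. Since $\Phi$
  preserves the unit, degrees and tensor products, the claim follows
  from \eqref{eq:Gutt}.
\end{proof}

\section{Nilpotent Lie Algebras}
\label{sec:nilpotent}

Let $\g$ be nilpotent, and choose $N \ge 1$ such that all words with
more than $N$ letters vanish. The remaining bracket patterns define
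finitely many continuous multilinear maps. Given $p$, each of them is
bounded as in Definition~\ref{def:AE} by some continuous seminorm, and
the maximum $q$ of these seminorms works for all of them. So $\g$ is an
AE-Lie algebra, and Section~\ref{sec:continuity} applies for
$R \ge 1$.

\begin{proposition}
  \label{prop:nilpotent}
  For nilpotent $\g$, the conclusions of
  Proposition~\ref{prop:continuity} also hold for
  $\Sym_{1^-}^\bullet(\g)$.
\end{proposition}
\begin{proof}
  Let $0 \le R < 1$ and put $R' = 1 - (1-R)/N$, so that
  $R \le R' < 1$. Let $t \in \Ten^n(\g)$ and suppose that
  $\pi_m\mu(t) \ne 0$. By Lemma~\ref{lem:words}, the $n$ letters can
  then be distributed over $m$ nonzero words, so $m \le n \le Nm$. The
  multinomial coefficient $(Nm)!/m!^N$ is at most $N^{Nm}$. Therefore
  $n! \le (Nm)! \le (N^n m!)^N$, and
  \[
    m!^{R-1} \le \big(N^{n}\, n!^{-1/N}\big)^{1-R}
    \le N^n\, n!^{R'-1}.
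  \]
  For submultiplicative $p$, Proposition~\ref{prop:key} now gives
  \[
    p_R(\mu(t)) \le N^n\, n!^{R'-1}p_1(\mu(t))
    \le (9N)^n\, n!^{R'}p^n(t).
  \]
  Thus \eqref{eq:product} holds with $K = 9N$. Since $R' < 1$, its
  right hand side consists of continuous seminorms of
  $\Sym_{1^-}^\bullet(\g)$. The proof of
  Proposition~\ref{prop:continuity} used nothing more.
\end{proof}

\section{The Hopf Algebra Structure}
\label{sec:Hopf}

The undeformed coproduct, antipode and counit of $\Sym^\bullet(\g)$ are
determined by
\begin{equation}
  \label{eq:Hopf}
  \Delta(\xi^n) = \sum_{k=0}^n \binom{n}{k}\xi^k\otimes\xi^{n-k},
  \qquad
  S(\xi^n) = (-1)^n\xi^n,
  \qquad
  \epsilon = \pi_0.
\end{equation}

\begin{proposition}
  \label{prop:Hopf}
  For every $z \in \K$, these maps make $(\Sym^\bullet(\g),\star_z)$ a
  Hopf algebra. They are continuous for each $R \ge 0$ and for the
  projective limit $1^-$, where $\Delta$ takes values in the projective
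  tensor product.
\end{proposition}
\begin{proof}
  The map $\mathfrak{q}$ sends $\xi^n$ to the $n$-th power of the
  primitive element $\xi \in \U(\g)$. The structure maps of the Hopf
  algebra $\U(\g)$ act on such powers by the formulas \eqref{eq:Hopf}.
  This proves the first claim for $z = 1$. For $z \ne 0$, let $D_z$ be
  multiplication by $z^n$ on $\Sym^n(\g)$. It is bijective and respects
  $\Delta$, $S$ and $\epsilon$. By \eqref{eq:Gutt} we have
  $D_z(x\star_z y) = D_z x\star_1 D_z y$, so we are back in the case
  $z = 1$. For $z = 0$ we obtain the usual symmetric Hopf algebra.

  Clearly $p_R(Sx) = p_R(x)$ and $|\epsilon(x)| \le p_R(x)$. For
  $x \in \Sym^n(\g) \subseteq \Ten^n(\g)$ we have
  $\Delta x = \sum_k \binom{n}{k}(\Smz_k\otimes\Smz_{n-k})x$, as one
  sees on powers. Moreover,
  \[
    (p_R\otimes p_R)\big((\Smz_k\otimes\Smz_{n-k})t\big)
    \le k!^R(n-k)!^R\, p^n(t) \le n!^R p^n(t)
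  \]
  for $t \in \Ten^n(\g)$, as one sees on factorizing tensors. Summing
  over $k$, and then over the degrees, gives
  $(p_R\otimes p_R)(\Delta x) \le (2p)_R(x)$ for all
  $x \in \Sym^\bullet(\g)$.
\end{proof}

\begin{proof}[Proof of Main Theorems~\ref{thm:I} and~\ref{thm:II}]
  Parts \textit{i.)} and \textit{iii.)} are
  Propositions~\ref{prop:continuity} and~\ref{prop:nilpotent}. Together
  with Proposition~\ref{prop:Hopf}, they show that all structure maps
  extend continuously to the completion, the coproduct with values in
  the completed projective tensor product. Each Hopf algebra axiom is
  an equality of continuous maps which holds on a dense subspace. This
  proves \textit{ii.)}. Finally, the map $\Phi$ of
  Proposition~\ref{prop:functor} sends $\xi^n$ to $\phi(\xi)^n$, so it
  respects \eqref{eq:Hopf} as well as $\star_z$. Its continuous
  extension is therefore a homomorphism of the completed Hopf algebras.
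  The extensions respect identities and composition by density, which
  proves \textit{iv.)}.
\end{proof}

\section{Outlook}
\label{sec:outlook}

\subsection{Asymptotic Estimate Algebras}

It is asked in \cite[Sect.~6.1]{ESW} whether there are AE-algebras,
associative or Lie, which are neither locally multiplicatively convex
nor nilpotent. The proof of Lemma~\ref{lem:lmc} uses only the
bilinearity of the product, so there are none: the AE-algebras of
\cite{ESW} are exactly the locally multiplicatively convex ones. The
argument needs the bound for all placements of the brackets. It makes
no statement about variants of Definition~\ref{def:AE} which control
only brackets nested to one side.

\subsection{The Quotient Topology on the Enveloping Algebra}

Let $\g$ be an AE-Lie algebra and $R \ge 1$. By \eqref{eq:muR}, the map
$\mu$ is a continuous projection of $\Ten_R^\bullet(\g)$ onto
$\Sym_R^\bullet(\g)$, and its kernel is the ideal $\ker\rho$. Hence
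this ideal is closed and topologically complemented, and
$\mathfrak{q}$ identifies the $\Sym_R$-topology with the quotient
topology on $\U(\g)$. So the quotient construction used in finite
dimensions in \cite{Goodman} yields the topology of \cite{ESW} for
every AE-Lie algebra.

\end{document}
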